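\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\title{Construction and local classification of Lorentzian tori\\ without timelike conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lorentzian 2-tori without timelike conjugate points that are conformal and close to a flat torus with closed null geodesics. They form an infinite-dimensional family: the timelike Fourier coefficients of the conformal factor can be prescribed freely, and they determine the metric. These tori are complete and their timelike geodesic flow is integrable, yet in general they have no Killing field. Hopf's theorem therefore has no analogue for timelike geodesics, even if flatness is weakened to the existence of a continuous symmetry.
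\end{abstract}

\section{Introduction}

A Riemannian torus without conjugate points is flat. This is due to Hopf \cite{Hopf} in dimension two and to Burago and Ivanov \cite{BI} in general. In Lorentzian geometry the hypothesis splits according to the causal type of the geodesics. We study it here for timelike geodesics, which are the ones that locally maximise proper time and for which there is an Aubry--Mather theory \cite{Suhr,PJC}.

Work on the Lorentzian question has relied largely on symmetry. Bavard and Mounoud \cite{BM1} found that the Clifton--Pohl torus, which is incomplete, has no conjugate points of any type. They then classified the tori with a Killing field and showed that the non-flat ones without conjugate points resemble that example \cite{BM2}. Mehidi \cite{Meh} built many such tori and asked whether a Killing field is needed. For timelike geodesics alone, Guti\'errez, Palomo and Romero \cite{GPR} proved that a torus with a timelike Killing field and no timelike conjugate points is flat. A spacelike Killing field leaves more room: the metrics $-d\tau^2+a(\tau)^2d\xi^2$ have no timelike conjugate points. To our knowledge, every complete example known so far has a Killing field, and so appears in the classification of \cite{BM2}. One might expect a timelike Hopf theorem to say that there are no others. We show that there are many others, and we find all of them near a flat torus in its conformal class.

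Let $T=\R^2/\Z^2$, with coordinates $z=(x,y)$. To a smooth positive function $\Om$ we associate the metric
\begin{equation}\label{eq:metric}
g_\Om=-\Om\,dx\,dy ,
\end{equation}
for which a vector is future timelike when both its components are positive. After rescaling and reparametrising $x$ and $y$, we may assume that $\Om$ is \emph{normalised}: its integral over every horizontal and every vertical circle equals $1$ (Lemma~\ref{lem:normal}). A frequency $k=(m,n)\in\Z^2$ is a covector, timelike if $mn>0$ and spacelike if $mn<0$. Let $\cT$ and $\cS$ be the spaces of real smooth functions whose Fourier spectrum is timelike, respectively spacelike. The normalised factors are the positive elements of $1+\cT+\cS$. We write $|\cdot|_s$ for the $C^s$ norm.

\begin{theo}[Theorems~\ref{th:exist} and~\ref{th:unique}]\label{th:main}
There are an integer $N$, a number $\delta>0$ and a map $\chi:\{f\in\cT:|f|_N<\delta\}\to\cS$, satisfying $|\chi(f)|_s\le C_s|f|_N|f|_{N+2s}$ for all $s$, with the following properties.
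\begin{enumerate}
\item For every such $f$, the factor $\Om=1+f+\chi(f)$ defines a complete Lorentzian metric $g_\Om$ without timelike conjugate points.
\item Conversely, let $\Om$ be normalised and close enough to $1$ in $C^{N+45}$. If $g_\Om$ has no timelike conjugate points, then $\Om=1+f+\chi(f)$, where $f$ is the component of $\Om$ in $\cT$.
\end{enumerate}
\end{theo}

Half of the Fourier coefficients are thus free, and they determine the other half. In particular, the infinitesimal normalised deformations of the flat metric through metrics without timelike conjugate points are exactly the elements of $\cT$. The construction also describes the dynamics of all these metrics.

\begin{coro}[integrability]\label{cor:int}
For each metric of Theorem~\ref{th:main}, the bundle of causal directions is smoothly foliated, up to its boundary, by invariant tori that are graphs over $T$. On each interior torus the unit speed geodesic flow is smoothly conjugate to a linear flow.
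\end{coro}

This integrability is not explained by a symmetry. Write $g(f)$ for the metric with factor $1+f+\chi(f)$.

\begin{coro}[Killing fields]\label{cor:killing}
Let $f,f'\in\cT$ be small in the $C^\infty$ topology.
\begin{enumerate}
\item The metrics $g(f)$ and $g(f')$ are isometric if and only if $f'=f\circ\phi$, where $\phi$ lies in the group generated by the translations, $z\mapsto-z$ and $(x,y)\mapsto(y,x)$.
\item The metric $g(f)$ has a non-zero Killing field if and only if the spectrum of $f$ lies on a line through the origin. In that case $\chi(f)=0$.
\end{enumerate}
Moreover, every flat Lorentzian $2$-torus is a $C^\infty$ limit of complete tori with no timelike conjugate points and no non-zero Killing field.
\end{coro}

Within this family, the symmetric tori of \cite{BM2} therefore occupy only a countable union of linear subspaces, each of infinite codimension. Products give examples in higher dimensions.

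\begin{coro}\label{cor:higher}
For every $d\ge2$, the $d$-torus carries complete Lorentzian metrics, arbitrarily close to flat ones, that have no conjugate points along causal geodesics and whose isometry group has orbits of codimension two.
\end{coro}

Theorem~\ref{th:main} is local and concerns one conformal class. It extends at once to the conformal class of any flat torus with closed null geodesics (Remark~\ref{rem:lattice}). It makes no claim about spacelike geodesics. It should be compared with the theorem of Bialy and Polterovich \cite{BP}, by which a periodic Newton equation without conjugate points has a potential depending on time alone. In the Newtonian limit the cone of timelike frequencies closes up to a line, and the freedom found here disappears.

The mechanism is as follows. The closed timelike geodesics of the flat torus detect a Fourier mode only if its frequency is orthogonal to a timelike direction, that is, spacelike. There is one obstruction for each spacelike frequency, and we remove it by adjusting $\Om$ in $\cS$. We do this by solving the Hamilton--Jacobi equation for all causal directions at once, with a Nash--Moser iteration. The phases met in the linearised problem are unperturbed at the null frequencies. This allows us to impose the resonance conditions and to keep $f$ fixed by inverting a single Gram matrix. For the converse, the absence of conjugate points makes the obstructions quadratically small, and an integral identity, whose boundary terms have a sign on $\cS$, shows that they control the metric.

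Several ideas come from Riemannian geometry. The general plan is that of Guillemin's construction of Zoll surfaces \cite{Gui}; see also \cite{AMN}. A similar inversion of a normal operator is used by Asselle, Benedetti and Berti \cite{ABB} for magnetic systems. Corsi and Kaloshin \cite{CK} obtained a non-Liouville Riemannian torus that is integrable in a cone of directions. Approximate inverses go back to Zehnder \cite{Zeh}. Lemma~\ref{lem:buse} adapts an argument of Busemann \cite{Bus}, and the identity of \S\ref{ss:identity} is of the type introduced by Mukhometov \cite{Muk}. The final step, which plays a quadratic bound against regularity, follows Avila, De Simoi and Kaloshin \cite{ADK}.

\renewcommand\contentsname{Contents of the article}
\tableofcontents

\section{Geometry associated with a complete integral}

\subsection{Normalised factors. Isometries}

All functions are smooth. We put $X=T\times[0,1]$, and for $k=(m,n)$ we write $|k|=|m|+|n|$ and $\langle k\rangle=1+|k|$. On $T$, $[0,1]$ and $X$ we use the standard calculus of $C^s$ norms \cite[Part~II]{Ham}:
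\begin{itemize}
\item the interpolation inequalities, and the estimate $|vv'|_s\le C_s(|v|_s|v'|_0+|v|_0|v'|_s)$;
\item the estimate $|F(v)|_s\le C_s|v|_s$, for $F$ smooth with $F(0)=0$ and $|v|_0$ small;
\item for a diffeomorphism $\Phi$ that is $C^1$-close to the identity and $s\geq1$, the estimates $|\Phi^{-1}-\mathrm{id}|_s\le C_s|\Phi-\mathrm{id}|_s$ and $|v\circ\Phi|_s\le C_s(|v|_s+|\Phi-\mathrm{id}|_s|v|_1)$;
\item smoothing operators $S_K$, $K\ge1$, with $|S_Kv|_{s+j}\le C_{s,j}K^j|v|_s$ and $|v-S_Kv|_s\le C_{s,j}K^{-j}|v|_{s+j}$. On $T$ we take them to be Fourier multipliers.
\end{itemize}

\begin{lemm}[normal form]\label{lem:normal}
\begin{enumerate}
\item Every metric $g_\Om$ is geodesically complete.
\item Up to a constant factor, $g_\Om$ is isometric to a metric with normalised factor. This factor is $C^s$-close to $1$ if $\Om$ is.
\item An isometry between two metrics with normalised factors lies in the group generated by the translations, $z\mapsto-z$ and $(x,y)\mapsto(y,x)$.
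\end{enumerate}
\end{lemm}

\begin{proof}
Along a geodesic, $E=\Om\dot x\dot y$ is constant and
\begin{equation}\label{eq:EL}
\frac{d}{d\tau}(\Om\dot y)=E\,\frac{\Om_x}{\Om},\qquad \frac{d}{d\tau}(\Om\dot x)=E\,\frac{\Om_y}{\Om}.
\end{equation}
The velocity grows at most linearly, which proves (1). For (2), rescale so that $\Om\,dx\,dy$ is a probability measure, and take the distribution functions of its two marginals as new coordinates.

An isometry preserves or exchanges the null foliations. Up to exchanging $x$ and $y$, it therefore has the form $(a(x),b(y))$ with $a'b'>0$. It preserves area, hence the marginals, which are Lebesgue measure. So $a'=b'=\pm1$.
\end{proof}

\subsection{Complete integrals}

Consider triples $u=(w,c,b)$ of real functions, with $w\in C^\infty(X)$, $c\in C^\infty([0,1])$ and $b\in C^\infty(T)$. The norm $|u|_s$ is the sum of the three $C^s$ norms. We call $u$ \emph{small} when $|u|_r\le\delta_0$, where the integer $r$ and the number $\delta_0$ are absolute constants, subject to finitely many conditions in what follows. All constants $C,C_s$ are independent of the small triple $u$. With $t$ the coordinate on $[0,1]$, put
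\[
\Om=1+b,\qquad A=1+tw_x,\qquad B=1+(1-t)w_y,
\]
\begin{equation}\label{eq:F}
\cF(u)=\log A+\log B-c-\log\Om\ \in C^\infty(X).
\end{equation}
Define a vector field on each torus $T\times\{t\}$ by
\[
V=\alpha\,\partial_x+\beta\,\partial_y,\qquad \alpha=\frac tA,\quad \beta=\frac{1-t}B .
\]
The derivative of $\cF$ is then
\begin{equation}\label{eq:DF}
D\cF(u)(\dot w,\dot c,\dot b)=V\dot w-\dot c-\dot b/\Om .
\end{equation}
We also set $\kappa=\alpha+\beta$ and $\lambda=\alpha/\kappa$. The function $\lambda$ equals $0$ at $t=0$ and $1$ at $t=1$, and $\lambda_t\ge1/2$ for small $u$.

\begin{defi}
A \emph{complete integral} is a small triple $u$ such that $\cF(u)=0$ and $\int_Tb=0$.
\end{defi}

\begin{prop}\label{prop:CI}
Let $u$ be a complete integral. Then $\Om$ is normalised, and
\begin{equation}\label{eq:ends}
1+w_y=\Om\ \text{ at }t=0,\qquad 1+w_x=\Om\ \text{ at }t=1 .
\end{equation}
For $0<t<1$, the orbits of $V$ are timelike geodesics of $g_\Om$, of constant speed $\nu(t)=\sqrt{t(1-t)e^{-c(t)}}$. Up to parametrisation, every timelike geodesic is such an orbit, and none has conjugate points.
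\end{prop}

\begin{proof}
At $t=0$ the equation reads $1+w_y=e^{c(0)}\Om$. Integrating in $y$ shows that $\int\Om\,dy$ is constant. It equals $1$, so $c(0)=0$. The same argument applies at $t=1$.

For $0<t<1$, define on $\R^2$
\begin{equation}\label{eq:U}
U=(1-t)x+ty+t(1-t)w .
\end{equation}
Then $U_x=(1-t)A$ and $U_y=tB$, so $U_xU_y=t(1-t)e^c\,\Om$. Hence the gradient of $U$ is timelike and has constant norm, and its orbits are geodesics. This gradient is parallel to $(U_y,U_x)=AB\,V$, and $\Om\alpha\beta=\nu^2$.

At each point, $\lambda$ runs through $]0,1[$ with $t$, so $V$ takes every future timelike direction. Finally, the flow of $V$ carries a non-zero vector orthogonal to $V$ to a normal Jacobi field that never vanishes. The normal Jacobi equation is scalar, and Sturm's separation theorem excludes conjugate points.
\end{proof}

\subsection{Angle coordinates. Resonances}

Differentiating a complete integral with respect to its parameter gives angle coordinates. We need them for approximate solutions as well. For any small $u$, put
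\begin{align*}
\theta&=\bigl(x+t^2(w-(1-t)w_t),\ \ y+(1-t)^2(w+tw_t)\bigr),\\
\omega&=(t,\,1-t)+t(1-t)\,c'\,(-t,\,1-t).
\end{align*}

\begin{lemm}[angle coordinates]\label{lem:angle}
We have $V\theta=\omega+t(1-t)\,\partial_t\cF(u)\,(-t,\,1-t)$.
\end{lemm}

\begin{proof}
Differentiating \eqref{eq:F} gives $Vw_t=\partial_t\cF+c'-w_x/A+w_y/B$. Also $Vw=tw_x/A+(1-t)w_y/B$. Therefore
\[
Vw-(1-t)Vw_t=\frac{w_x}A-(1-t)(\partial_t\cF+c'),\qquad
Vw+tVw_t=\frac{w_y}B+t(\partial_t\cF+c').
\]
It remains to note that $t/A+t^2w_x/A=t$ and $(1-t)/B+(1-t)^2w_y/B=1-t$.
\end{proof}

Write $\omega=\rho\,(\sigma,1-\sigma)$, where $\rho=\omega_1+\omega_2$. Then $\rho$ is close to $1$, and $t\mapsto\sigma(t)$ is a diffeomorphism of $[0,1]$ fixing the endpoints. The map
\[
\Phi(z,t)=(\theta(z,t),\sigma(t))
\]
is a diffeomorphism of $X$, with $|\Phi-\mathrm{id}|_s\le C_s|u|_{s+1}$. Let $J=\det D_z\theta$, and let $V^0$ be the vector field tangent to the tori $T\times\{t\}$ such that $V^0\theta=\omega$. Lemma~\ref{lem:angle} gives
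\begin{equation}\label{eq:VV0}
|V-V^0|_0\le C|\cF(u)|_1 .
\end{equation}

The set of \emph{resonant} frequencies is $\cR=\{k\in\Z^2\smallsetminus\{0\}:mn\le0\}$. For $k\in\cR$, put $\sigma_k=|n|/|k|$ and define $t_k$ by $\sigma(t_k)=\sigma_k$, so that $k\cdot\omega(t_k)=0$. For $G\in C^\infty(X)$, we denote by $\widehat G(k,\sigma)$ the Fourier coefficients of $G(\cdot,\sigma)$.

\begin{lemm}[division]\label{lem:div}
Let $G\in C^\infty(X)$ be real, with $\widehat G(0,\cdot)=0$ and $\widehat G(k,\sigma_k)=0$ for all $k\in\cR$. Then there is a real $W\in C^\infty(X)$, depending linearly on $G$, such that
\[
\bigl(\sigma\partial_1+(1-\sigma)\partial_2\bigr)W=G,\qquad |W|_s\le C_s|G|_{s+4}.
\]
\end{lemm}

\begin{proof}
Put $\widehat W(0,\cdot)=0$ and $\widehat W(k,\sigma)=\widehat G(k,\sigma)/\bigl(2\pi i(m\sigma+n(1-\sigma))\bigr)$ for $k\neq0$.

If $k\in\cR$, then $m\sigma+n(1-\sigma)=\pm|k|(\sigma-\sigma_k)$. By Taylor's formula, $\widehat W$ is smooth and $|\partial_\sigma^j\widehat W|\le\sup_\sigma|\partial_\sigma^{j+1}\widehat G|$.

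If $mn>0$, then $|m\sigma+n(1-\sigma)|\ge1$ on $[0,1]$, and the $i$-th derivative of its inverse is at most $i!\,|k|^i$.

Since $|\partial^j_\sigma\widehat G|\le C|k|^{-p}|G|_{j+p}$, in both cases we get $|k|^{s-j}|\partial_\sigma^j\widehat W|\le C_s|k|^{-3}|G|_{s+4}$ for $j\le s$. This is summable over $k$.
\end{proof}

\section{Construction of tori without timelike conjugate points}

\subsection{An almost orthonormal family}

For a small $u$ and $k\in\Z^2$, define
\begin{equation}\label{eq:Ek}
E_k=\frac{J(\cdot,t_k)}{\Om}\,e^{2\pi i\,k\cdot\theta(\cdot,t_k)}\quad(k\in\cR),\qquad
E_k=e^{2\pi i\,k\cdot z}\quad(k\notin\cR).
\end{equation}
Thus $E_{-k}=\overline{E_k}$. With $\langle v,v'\rangle=\int_Tv\,\overline{v'}$, a change of variables gives, for a function $v$ on $T$,
\begin{equation}\label{eq:moment}
\langle v,E_k\rangle=\bigl((v/\Om)\circ\Phi^{-1}\bigr)^{\wedge}(k,\sigma_k)\qquad(k\in\cR).
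\end{equation}
For $k\notin\cR$, the product $\langle v,E_k\rangle$ is an ordinary Fourier coefficient.

\begin{lemm}[phases]\label{lem:phase}
We can write $E_k=j_k\,e^{2\pi i(k\cdot z+q_k)}$, with $j_k$ and $q_k$ real, $q_0=0$, and
\[
|j_k-1|_s\le C_s|u|_{s+2},\qquad |q_k-q_{k'}|_s\le C_s|k-k'|\,|u|_{s+2}\qquad(k,k'\in\Z^2).
\]
Moreover $|E_k|_s\le C_s(\langle k\rangle^s+\langle k\rangle|u|_{s+2})$.
\end{lemm}

\begin{proof}
The bound on $j_k$ is clear. The definition of $t_k$ makes sense for real $k\ne0$ with $mn\le0$. For such $k$, put $q_k=k\cdot(\theta(z,t_k)-z)$, and put $q_k=0$ for all other $k\in\R^2$.

If $n=0$, then $t_k=0$ and $\theta_1(z,0)=x$. If $m=0$, then $t_k=1$ and $\theta_2(z,1)=y$. So $q_k$ vanishes on both axes and is continuous in $k$. Inside the quadrants $mn<0$ we have $|\partial t_k/\partial k|\le C/|k|$, and hence $|\partial q_k/\partial k|_s\le C_s|u|_{s+2}$. Integrating along the segment from $k$ to $k'$ gives the second bound. The last bound follows from the chain rule and interpolation.
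\end{proof}

\begin{lemm}[non-stationary phase]\label{lem:osc}
Let $\xi\in\Z^2\smallsetminus\{0\}$, and let $a,p$ be real functions on $T$ with $|p_x|,|p_y|\le1/4$. For $s\ge1$,
\[
\Bigl|\int_Ta\,e^{2\pi i(\xi\cdot z+|\xi|p)}\,dz\Bigr|\le C_s|\xi|^{-s}\bigl(|\nabla a|_{s-1}+|a|_0|p|_{s+1}\bigr).
\]
\end{lemm}

\begin{proof}
Choose $D=\pm\partial_x\pm\partial_y$ with $D(\xi\cdot z)=|\xi|$, and put $h=1/(1+Dp)$. Integrate by parts $s$ times with the operator $(2\pi i|\xi|)^{-1}hD$, which fixes the exponential. The new amplitude is $(2\pi|\xi|)^{-s}$ times a sum of products of derivatives of $a$ and $h$. Each product is linear in $a$ and has total order $s$. By interpolation it is at most $C_s(|D^sa|_0+|a|_0|D^sh|_0)$.
\end{proof}

For a sequence $d=(d_k)_{k\in\Z^2}$, put $\|d\|_s=\sup_k\langle k\rangle^s|d_k|$.

\begin{prop}[moment problem]\label{prop:moment}
Let $u$ be small, and let $d$ be rapidly decreasing with $d_{-k}=\overline{d_k}$. There is a real function $v\in C^\infty(T)$, depending linearly on $d$, such that $\langle v,E_k\rangle=d_k$ for all $k\in\Z^2$ and
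\[
|v|_s\le C_s\bigl(\|d\|_{s+3}+|u|_{s+9}\|d\|_4\bigr).
\]
\end{prop}

\begin{proof}
Let $H_{kk'}=\langle E_{k'},E_k\rangle-\delta_{kk'}$. For $k\neq k'$, apply Lemma~\ref{lem:osc} with $\xi=k'-k$, $p=(q_{k'}-q_k)/|\xi|$ and $a=j_kj_{k'}$. On the diagonal, use the bound on $j_k$. Lemma~\ref{lem:phase} yields
\[
|H_{kk'}|\le C_s|u|_{s+3}\langle k-k'\rangle^{-s}\qquad(s\ge1).
\]
In particular $\sum_{k'}|H_{kk'}|\le C|u|_6\le1/4$ for every $k$. Since $\langle k\rangle^s\le2\langle k'\rangle^s+C_s\langle k-k'\rangle^s$, any sequence $a$ satisfies
\[
\|Ha\|_0\le\tfrac14\|a\|_0,\qquad \|Ha\|_s\le\tfrac12\|a\|_s+C_s|u|_{s+6}\|a\|_0 .
\]
The Neumann series $a=\sum_j(-H)^jd$ therefore converges in every norm, and
\[
\|a\|_s\le C_s(\|d\|_s+|u|_{s+6}\|d\|_0).
\]
It satisfies $a_{-k}=\overline{a_k}$. The function $v=\sum a_kE_k$ is real and has the required moments. By Lemma~\ref{lem:phase}, $|v|_s\le C_s(\|a\|_{s+3}+|u|_{s+2}\|a\|_4)$, and the estimate follows.
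\end{proof}

\subsection{The linearised equation}

\begin{prop}[approximate right inverse]\label{prop:inverse}
For a suitable choice of $r$, every small $u$ admits a linear map $\Psi(u):R\mapsto(\dot w,\dot c,\dot b)$, defined on the real functions $R\in C^\infty(X)$, such that the spectrum of $\dot b$ lies in $\cR$ and
\begin{align}
|\Psi(u)R|_s&\le C_s\bigl(|R|_{s+r}+|u|_{s+r}|R|_r\bigr),\label{eq:tame}\\
|D\cF(u)\Psi(u)R-R|_0&\le C|\cF(u)|_1|\Psi(u)R|_1 .\label{eq:approx}
\end{align}
\end{prop}

\begin{proof}
Put $d_k=-(R\circ\Phi^{-1})^\wedge(k,\sigma_k)$ for $k\in\cR$, and $d_k=0$ otherwise. Then $\|d\|_s\le C_s(|R|_s+|u|_{s+1}|R|_1)$. Let $\dot b$ be the function given by Proposition~\ref{prop:moment}. Its Fourier coefficients vanish outside $\cR$. Define
\[
\dot c(t)=-\int_T(R+\dot b/\Om)\,J\,dz,\qquad
G=\bigl(\rho^{-1}(R+\dot b/\Om+\dot c)\bigr)\circ\Phi^{-1}.
\]
By \eqref{eq:moment}, and because $\rho$ depends on $t$ alone, $G$ satisfies the hypotheses of Lemma~\ref{lem:div}. Let $W$ be the resulting solution and put $\dot w=W\circ\Phi$. Then
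\[
V^0\dot w-\dot c-\dot b/\Om=R .
\]
Together with \eqref{eq:DF} and \eqref{eq:VV0}, this gives \eqref{eq:approx}.

Combining the estimates of the successive steps, for $|u|_{14}\le1$ we find that $|\dot b|_s$, $|\dot c|_s$ and $|G|_s$ are at most $C_s(|R|_{s+3}+|u|_{s+9}|R|_4)$. Consequently $|\dot w|_s\le C_s(|R|_{s+7}+|u|_{s+13}|R|_8)$. Thus \eqref{eq:tame} holds for any $r\ge14$.
\end{proof}

\subsection{Iteration}

Put $\ell=r+1$ and $N=17\ell$.

\begin{theo}[existence]\label{th:exist}
There is $\delta>0$ such that, for each $f\in\cT$ with $|f|_N<\delta$, there is a complete integral $u=(w,c,b)$ with $b=f+\chi(f)$ and $\chi(f)\in\cS$. It satisfies
\begin{equation}\label{eq:usize}
|u|_p\le C_p|f|_{\max(N,\,2p+\ell)},\qquad |\chi(f)|_s\le C_s|f|_N|f|_{N+2s}.
\end{equation}
\end{theo}

\begin{proof}
Let $\eps=|f|_N$ and $K_j=2^{(3/2)^j}$. Starting from $u_0=(0,0,f)$, define
\[
R_j=\cF(u_j),\qquad v_j=\Psi(u_j)R_j,\qquad u_{j+1}=u_j-S_{K_j}v_j .
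\]
We prove by induction that, for a constant $\Lambda$ and for $\eps$ small enough,
\begin{equation}\label{eq:induct}
|u_j|_\ell\le\delta_0,\qquad |R_j|_0\le\Lambda\eps K_j^{-8\ell}.
\end{equation}
This holds for $j=0$ if $\Lambda$ is large. Assume it up to the index $j$. The constants $C$ below do not depend on $j$ or $\Lambda$.

\emph{High norms.} For $i\le j$ we have $|R_i|_s\le C_s|u_i|_{s+1}$, so \eqref{eq:tame} gives $|v_i|_s\le C_s|u_i|_{s+\ell}$. Hence $|u_{i+1}|_s\le C_sK_i^\ell|u_i|_s$ for $s\ge\ell$. Now $\prod_{i<j}K_i\le K_j^2$, and $K_j$ grows faster than any geometric sequence. Therefore
\begin{equation}\label{eq:high}
|u_j|_s\le C_sK_j^{3\ell}|f|_s,\qquad |v_j|_{s-\ell}\le C_sK_j^{3\ell}|f|_s\qquad(s\ge\ell).
\end{equation}

\emph{Low norms.} Interpolate between \eqref{eq:induct} and $|R_j|_{N-1}\le C\eps K_j^{3\ell}$. Since $\ell/(N-1)\le1/11$, we obtain
\[
|v_j|_1\le C|R_j|_\ell\le C\Lambda\eps K_j^{-7\ell}.
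\]
Taylor's formula, \eqref{eq:approx} and \eqref{eq:high} then give
\[
|R_{j+1}|_0\le C\bigl(|R_j|_1|v_j|_1+|v_j|_1^2+|v_j-S_{K_j}v_j|_1\bigr)
\le C\bigl(\Lambda^2\eps^2K_j^{-14\ell}+\eps K_j^{4\ell+1-N}\bigr).
\]
If $\Lambda\ge2C$ and $C\Lambda\eps\le1/2$, this is at most $\Lambda\eps K_j^{-12\ell}=\Lambda\eps K_{j+1}^{-8\ell}$. We fix such a $\Lambda$.

\emph{Convergence.} Interpolating between $C^0$ and $C^{2p}$ gives
\begin{equation}\label{eq:conv}
|v_j|_p\le C_pK_j^{-2\ell}|f|_{\max(N,\,2p+\ell)} .
\end{equation}
Taking $p=\ell$ and summing shows that $|u_{j+1}|_\ell\le C\Lambda\eps\le\delta_0$, which closes the induction. By \eqref{eq:conv}, the sequence $u_j$ converges in every $C^p$ to a solution $u$ of $\cF(u)=0$ that satisfies the first bound in \eqref{eq:usize}.

The spectrum of $\chi(f)=b-f$ lies in $\cR$. So $b$ has mean zero and $u$ is a complete integral. By Proposition~\ref{prop:CI}, $\Om$ is normalised, and hence $\chi(f)\in\cS$.

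Finally, the equation can be written
\[
tw_x+(1-t)w_y-c-b=Q,\qquad |Q|_s\le C_s|u|_1|u|_{s+1}.
\]
For $k\in\cR$, take the $k$-th Fourier coefficient at $t=\sigma_k$. The terms in $w$ and $c$ drop out, leaving $\widehat b(k)=-\widehat Q(k,\sigma_k)$. Thus $|\chi(f)|_s\le C_s|Q|_{s+3}\le C_s|u|_1|u|_{s+4}$, which gives the second bound.
\end{proof}

With Proposition~\ref{prop:CI} and Lemma~\ref{lem:normal}, this proves part (1) of Theorem~\ref{th:main}. It also proves Corollary~\ref{cor:int}. Indeed, since $\lambda_t\ge1/2$, the map $(z,t)\mapsto\R V(z,t)$ is a diffeomorphism from $X$ onto the bundle of causal directions. For $0<t<1$ the field $V$ has constant speed, and $V\theta=\omega(t)$.

\begin{exem}
Let $f=\eps\cos2\pi(x+2y)+\eps\cos2\pi(2x+y)$. The equation $AB=e^c\Om$ reads
\[
1+tw_x+(1-t)w_y+t(1-t)w_xw_y=e^c\Om .
\]
To first order in $\eps$, each mode $\eps\cos2\pi k\cdot z$ of $f$ contributes $\eps\,k\cos(2\pi k\cdot z)/(tm+(1-t)n)$ to $\nabla w$. The only resonant frequencies in $w_xw_y$ at order two are then $\pm(1,-1)$. Evaluating at $t=1/2$ gives
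\[
\chi(f)=\tfrac5{18}\,\eps^2\cos2\pi(x-y)+O(\eps^3).
\]
By Corollary~\ref{cor:killing}, the metric $g(f)$ has no non-zero Killing field for small $\eps\ne0$. By Theorem~\ref{th:unique}, the uncorrected metric $g_{1+f}$ does have timelike conjugate points.
\end{exem}

\section{Classification. Killing fields}

\subsection{Closed timelike geodesics}

The universal cover of $(T,g_\Om)$ is conformal to the Minkowski plane, hence globally hyperbolic. Let $\mathrm d_\Om(z,z')$ be its time separation, that is, the supremum of $\int\sqrt{\Om\dot x\dot y}$ over future causal curves from $z$ to $z'$. When $z'-z$ has positive components, the supremum is attained by a timelike geodesic (Avez--Seifert theorem, see \cite{BEE}).

\begin{lemm}\label{lem:buse}
Suppose that $g_\Om$ has no timelike conjugate points, and let $h\in\Z^2$ have positive components. Then $\mathrm d_\Om(z,z+h)$ does not depend on $z$.
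\end{lemm}

\begin{proof}
On a future unit timelike geodesic we have $\dot x=1/(\Om\dot y)$, and $\Om\dot y$ grows at most linearly by \eqref{eq:EL}. So the geodesic meets every vertical line to the right of its starting point. Fix the starting point and the line. As there are no conjugate points, the height of the intersection has non-zero derivative with respect to the initial slope, and so is strictly monotone. Two points are thus joined by at most one timelike geodesic. It follows that every timelike geodesic maximises. By the inverse function theorem, $D(z)=\mathrm d_\Om(z,z+h)$ is a smooth periodic function.

At a critical point $z$ of $D$, the first variation formula shows that the geodesic from $z$ to $z+h$ closes up smoothly in $T$. Its iterates maximise, so $\mathrm d_\Om(z,z+jh)=jD(z)$ for all $j\geq1$. Let $z_-$ and $z_+$ be a minimum and a maximum of $D$. Choose $j_0$ so that $z_\pm+j_0h$ lies in the timelike future of $z_\mp$. The reverse triangle inequality gives
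\[
(j+2j_0)D(z_-)=\mathrm d_\Om\bigl(z_-,z_-+(j+2j_0)h\bigr)\ge\mathrm d_\Om\bigl(z_++j_0h,\,z_++(j_0+j)h\bigr)=jD(z_+).
\]
Letting $j\to\infty$, we obtain $D(z_-)\ge D(z_+)$.
\end{proof}

Until the end of \S\ref{ss:identity}, $u$ is a complete integral with factor $\Om$, and $\eta\in\cS$. We put
\[
\psi=\eta/\Om,\qquad d_k=\langle\eta,E_k\rangle\quad(k\in\cR).
\]
By \eqref{eq:ends}, $J=\Om$ at $t=0$ and at $t=1$. Hence $E_k=e^{2\pi ik\cdot z}$ when $mn=0$, and $d_k=0$ for these $k$.

\begin{prop}[the obstructions are quadratic]\label{prop:quad}
If $\Om+\eta>0$ and $g_{\Om+\eta}$ has no timelike conjugate points, then $|d_k|\le C|k|^2|\eta|_1^2$ for all $k\in\cR$.
\end{prop}

\begin{proof}
Let $mn<0$, and put $t=t_k$ and $h=(|n|,|m|)$. Since $V\theta=\omega=\rho h/|k|$, the flow $\varphi^\tau$ of $V$ on $\R^2$ takes every $z$ to $z+h$ in time $L=|k|/\rho\geq1$. Let
\[
I(z)=\int_0^L\psi(\varphi^\tau z)\,d\tau .
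\]
We claim that
\begin{equation}\label{eq:claim}
\bigl|\nu^{-1}\mathrm d_{\Om+\eta}(z,z+h)-L-\tfrac12I(z)\bigr|\le CL^3|\eta|_1^2 .
\end{equation}

For $g_{\Om+\eta}$, the orbit of $V$ has length $\nu\int_0^L\sqrt{1+\psi}\,d\tau$. As $\sqrt{1+\psi}\ge1+\psi/2-\psi^2/2$, this gives the lower bound in \eqref{eq:claim}.

For the upper bound, let $\gamma$ be a future timelike curve from $z$ to $z+h$. With $U$ as in \eqref{eq:U}, parametrise it so that $dU(\dot\gamma)=dU(V)=2t(1-t)$. Its parameter then runs over $[0,L]$, and
\[
\dot\gamma=\bigl((1+\zeta)\alpha,\ (1-\zeta)\beta\bigr)
\]
for a function $\zeta$ with $|\zeta|<1$. Since $\psi>-1$, its length is
\[
\nu\int_0^L\sqrt{1+\psi(\gamma)}\sqrt{1-\zeta^2}\,d\tau\le\nu\int_0^L\Bigl(1+\frac{\psi(\gamma)}2-\frac{\zeta^2}4\Bigr)d\tau .
\]
Let $\|\zeta\|$ be the $L^2$ norm of $\zeta$. The derivative of $\theta(\gamma(\tau))$ is $\omega+O(|\zeta|)$, so $\gamma(\tau)$ stays within $CL^{1/2}\|\zeta\|$ of $\varphi^\tau z$. The last integral is therefore at most
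\[
L+\tfrac12I(z)+C|\eta|_1L^{3/2}\|\zeta\|-\tfrac14\|\zeta\|^2\le L+\tfrac12I(z)+C'L^3|\eta|_1^2 .
\]
This proves \eqref{eq:claim}.

By Lemma~\ref{lem:buse}, the oscillation of $I$ is at most $CL^3|\eta|_1^2$. The flow of $V$ preserves the measure $d\theta$ and the function $e^{-2\pi ik\cdot\theta}$. Hence $d_k=L^{-1}\int_TI\,e^{-2\pi ik\cdot\theta}d\theta$, and the proposition follows.
\end{proof}

\subsection{An integral identity}\label{ss:identity}

\begin{lemm}\label{lem:identity}
Let $W\in C^\infty(X)$ be real. Put $P=\kappa^{-1}VW$ and $Z=W_x-W_y$. Then
\[
\int_X\lambda_tZ^2+\int_{t=0}W_y^2+\int_{t=1}W_x^2=2\int_XZP_t+\int_{t=0}W_xW_y+\int_{t=1}W_xW_y .
\]
\end{lemm}

\begin{proof}
We have $P=\lambda W_x+(1-\lambda)W_y$, that is, $W_x=P+(1-\lambda)Z$ and $W_y=P-\lambda Z$. Substituting,
\[
W_xW_{yt}-W_yW_{xt}=ZP_t-PZ_t-\lambda_tZ^2=2ZP_t-(PZ)_t-\lambda_tZ^2 .
\]
The left side equals $(W_xW_t)_y-(W_yW_t)_x$, so its integral over each torus vanishes. Integrate over $X$, using $P=W_y$ at $t=0$ and $P=W_x$ at $t=1$.
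\end{proof}

\begin{prop}[the obstructions control $\cS$]\label{prop:coercive}
For every $\eta\in\cS$, we have $\|\eta\|_{L^2}\le C\sum_{k\in\cR}|k|\,|d_k|$.
\end{prop}

\begin{proof}
Let $M=\sum|k||d_k|$. The sequence $(d_k)$ decreases rapidly by \eqref{eq:moment}. Define real functions
\[
R=\sum_{k\in\cR}d_k\,e^{2\pi i\,k\cdot\theta(z,t)},\qquad \mu(t)=\int_T\psi J\,dz .
\]
Then $|R|_1\le CM$. Since $J=\Om$ at both ends, $\mu(0)=\mu(1)=\int\eta=0$. Also $|\mu|_1\le C|u|_3\|\eta\|_{L^2}$.

The function $\bigl(\rho^{-1}(\psi-R-\mu)\bigr)\circ\Phi^{-1}$ satisfies the hypotheses of Lemma~\ref{lem:div}, and $V=V^0$. So there is a smooth real $W$ with
\[
VW=\psi-R-\mu .
\]
We apply Lemma~\ref{lem:identity} to it.

In the interior, $\psi$ does not depend on $t$ and $|\kappa_t|\le C|u|_2$. Therefore $\|P_t\|_{L^2(X)}\le C|u|_3\|\eta\|_{L^2}+CM$. Since $\lambda_t\ge1/2$,
\[
2\int_XZP_t-\int_X\lambda_tZ^2\le2\|P_t\|^2_{L^2(X)} .
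\]

At $t=0$ we have $V=\Om^{-1}\partial_y$, so $W_y=\eta-\Om R$. By Parseval's formula,
\[
\int_{t=0}W_xW_y=\sum_{n\ne0}\frac mn\,\bigl|(\eta-\Om R)^\wedge(k)\bigr|^2 .
\]
The terms with $mn\le0$ are non-positive. For $mn>0$ we have $\widehat\eta(k)=0$, and these terms add up to at most $\sum|m|\,|(\Om R)^\wedge(k)|^2\le CM^2$. The same bound holds at $t=1$.

The identity now gives
\[
\|\eta-\Om R(\cdot,0)\|_{L^2}^2\le C|u|_3^2\|\eta\|_{L^2}^2+CM^2 .
\]
As $u$ is small, the proposition follows.
\end{proof}

\subsection{Uniqueness}

\begin{theo}[classification]\label{th:unique}
Let $\Om'$ be a normalised factor, close enough to $1$ in $C^{N+45}$, such that $g_{\Om'}$ has no timelike conjugate points. Then $\Om'=1+f+\chi(f)$, where $f$ is the component of $\Om'$ in $\cT$.
\end{theo}

\begin{proof}
Summing the Fourier series gives $|f|_{N+42}\le C|\Om'-1|_{N+45}$. Let $u$ be the complete integral of Theorem~\ref{th:exist}, with factor $\Om=1+f+\chi(f)$. Then $\eta=\Om'-\Om$ belongs to $\cS$. By \eqref{eq:usize}, both $|u|_{21}$ and $|\eta|_{20}$ are as small as we wish.

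Proposition~\ref{prop:quad} and \eqref{eq:moment} give two bounds,
\[
|d_k|\le C|k|^2|\eta|_1^2,\qquad |d_k|\le C|k|^{-20}|\eta|_{20}.
\]
Their geometric mean with weights $3/4$ and $1/4$ is $C|k|^{-7/2}|\eta|_1^{3/2}|\eta|_{20}^{1/4}$. By Proposition~\ref{prop:coercive},
\[
\|\eta\|_{L^2}\le C|\eta|_1^{3/2}|\eta|_{20}^{1/4}.
\]
On the other hand, $|\eta|_1\le C\|\eta\|_{H^3}\le C\|\eta\|_{L^2}^{17/20}|\eta|_{20}^{3/20}$. Hence
\[
\|\eta\|_{L^2}\le C\|\eta\|_{L^2}^{51/40}|\eta|_{20}^{19/40}\le C|\eta|_{20}^{3/4}\,\|\eta\|_{L^2}.
\]
For $|\eta|_{20}$ small, this forces $\eta=0$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{rema}[other lattices]\label{rem:lattice}
Let $\phi$ belong to the group of Lemma~\ref{lem:normal}(3). Composition with $\phi$ preserves $\cT$, $\cS$, the norms and the absence of timelike conjugate points. By Theorem~\ref{th:unique},
\begin{equation}\label{eq:equiv}
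\chi(f\circ\phi)=\chi(f)\circ\phi
\end{equation}
for $f$ small in the $C^\infty$ topology. A flat torus with closed null geodesics is homothetic to the quotient of $(T,g_1)$ by a finite group of translations. Applying Theorem~\ref{th:main} to the functions invariant under this group gives the same classification in its conformal class.
\end{rema}

\subsection{Killing fields. Higher dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:killing}]
Assertion (1) follows from Lemma~\ref{lem:normal}(3) and \eqref{eq:equiv}.

By the same lemma, the flow of a Killing field consists of translations. If it is non-trivial, the spectrum of $\Om$, and hence that of $f$, lies on a line through the origin. Conversely, suppose that the spectrum of $f\ne0$ lies on such a line, which is then timelike. By \eqref{eq:equiv}, $\chi(f)$ is invariant under the one-parameter group of translations that preserves $f$. Its spectrum is both spacelike and contained in this line, so $\chi(f)=0$, and these translations are isometries. For $f=0$ the metric is flat. This proves (2).

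Flat tori with closed null geodesics are dense among flat tori. Write such a torus as in Remark~\ref{rem:lattice}. The frequencies invariant under the finite group form a sublattice of finite index, which contains two independent timelike vectors $k,k'$. Take $f=\eps(\cos2\pi k\cdot z+\cos2\pi k'\cdot z)$. The metrics $g(f)$ descend to the quotient, have no non-zero Killing field by (2), and tend to the flat metric as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Take the product of a metric $g(f)$ without Killing fields and a flat Riemannian torus of dimension $d-2$. It is complete, and its Jacobi equation splits. A causal geodesic projects to a timelike or null geodesic of $T$, and null geodesics of a surface have no conjugate points. So the product has no conjugate points along causal geodesics.

Let $K$ be a Killing field of the product, and let $Y$ be a parallel field tangent to the flat factor. The curvature tensor annihilates $Y$, so the function $g(K,Y)$ has zero Hessian. By compactness it is constant. Since $\nabla K$ is skew-symmetric, $\nabla_YK=0$. Thus $K$ is the sum of a translation field of the flat factor and a Killing field of $T$, and the latter vanishes. The orbits of the isometry group therefore have dimension $d-2$.
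\end{proof}

\end{document}
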